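\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A sharp Bochner inequality]{A Sharp Bochner Inequality and Wink's Conjectures in Dimension Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality for the action of the absolute value of an algebraic curvature operator on exterior forms. It yields Wink's conjectured estimate for the Bochner curvature term, with the optimal constant, for all forms in dimension seven, for all $4$-forms in dimension eight, and for forms with irreducible symmetry group in every dimension. In particular, $b_3=0$ for a closed $7$-manifold with $6$-positive curvature operator, and $b_4=0$ for a closed $8$-manifold with $8$-positive curvature operator.
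\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

In \cite{PW}, Petersen and Wink showed that a closed Riemannian $n$-manifold with $(n-p)$-positive curvature operator has $b_p=0$, for $1\le p\le n/2$. Here an operator with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ is called $k$-positive if
\[
\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}>0,
\]
and $k$-nonnegative if this sum is nonnegative. The curvature term in the Bochner formula for a $p$-form $\omega$ is $\tr(RA_\omega)$, where $R$ is the curvature operator and $A_\omega$ is a nonnegative operator on $2$-forms. Their theorem comes from the estimate $A_\omega\le p|\omega|^2$.

Wink \cite{W} observed that, by the Bianchi identity, one may add any $4$-form to $A_\omega$, in the manner of Thorpe \cite{T}. He made two conjectures, the first of which implies the second.
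\begin{enumerate}
\item[(A)] For every $p$-form $\omega$ on $\R^n$ there is a $4$-form $\eta$ with $0\le A_\omega+\eta\le 2|\omega|^2$.
\item[(B)] A closed $n$-manifold with $\frac{p(n-p)}2$-positive curvature operator has $b_p=0$, for $2\le p\le n-2$.
\end{enumerate}
He proved both for $n=6$, by means of a normal form for $3$-forms. For general $3\le p\le n/2$, he obtained (A) with $p-\epsilon$ in place of $2$, for some $\epsilon>0$.

This paper settles both conjectures in the next dimension, and in the middle degree of the dimension after that.

\setcounter{thm}{14}
\begin{thm}
Conjecture (A) holds for all forms in dimension $n\le7$, and for all $4$-forms in dimension $8$.
\end{thm}

\begin{thm}
Let $M$ be a closed Riemannian manifold.
\begin{enumerate}
\item If $\dim M=7$ and the curvature operator is $6$-positive, then $b_3(M)=b_4(M)=0$.
\item If $\dim M=8$ and the curvature operator is $8$-positive, then $b_4(M)=0$.
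\end{enumerate}
If ``positive'' is weakened to ``nonnegative'', then the harmonic forms of these degrees are parallel.
\end{thm}

In both cases, \cite{W} requires $(4+\epsilon)$-positivity. We deduce these theorems from a result which holds in all dimensions and degrees.

\setcounter{thm}{11}
\begin{thm}
Let $V=V_1\oplus\dots\oplus V_l$ be an orthogonal decomposition, and let $\omega\in\Lambda^{p_1}V_1\otimes\dots\otimes\Lambda^{p_l}V_l$. Suppose that the group
\[
G=\{g\in O(V_1)\times\dots\times O(V_l)\mid g\omega=\pm\omega\}
\]
acts irreducibly on each $V_j$. Then (A) holds for $\omega$.
\end{thm}
\setcounter{thm}{0}

The main point is an inequality for the absolute value $|R|$, Theorem \ref{main}, which needs no symmetry assumption. The operator $|R|$ does not satisfy the Bianchi identity. However, its square is the square of an operator which does, and this turns out to be enough.

We do not prove Wink's conjectures in full; the first case we leave open is $(n,p)=(8,3)$. For an arbitrary curvature operator we obtain the conjectured estimate only up to an explicit error term, which vanishes when the Ricci contraction of $|R|$ is scalar. See Corollary \ref{defect} and Theorem \ref{criterion}.

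Two of our ingredients come from the theory of fermionic density matrices. The positivity of the anticommutator of a cubic operator with its adjoint is known there as Erdahl's condition \cite{E}. Christiansen \cite{C} summed such anticommutators in order to bound two-body operators, discarding a nonpositive term. We keep this term and use it, through the Bianchi identity, to cancel the positive one.

The paper is arranged as follows. Section 2 restates (A) as an inequality for curvature operators. Section 3 expresses the Bochner term through wedge products and contractions with $2$-forms. Section 4 contains the main inequality and a family of equality cases. Section 5 treats forms with symmetries. In Section 6 we use triality to find such symmetries in dimension eight, and descend to dimension seven. Section 7 gives the consequences for Betti numbers.

\section{The action operator}

Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. We identify $V$ with its dual, and we identify the $2$-form $\sum_{i<j}\alpha_{ij}e_i\wedge e_j$ with the skew matrix $(\alpha_{ij})$. Thus $\langle\alpha,\beta\rangle=\frac12\tr(\alpha\beta^T)$. For a symmetric matrix $d$ we write $\|d\|^2=\tr d^2$.

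A matrix $x$ extends to a derivation $\widehat x$ of $\Lambda V$, whose adjoint is $\widehat{x^T}$. It also acts on $\Lambda^2V$ by $\Lambda^2x(\alpha)=x\alpha x^T$. For symmetric $d$, we put $d^\wedge\alpha=d\alpha+\alpha d$.

A $4$-form $\eta$ is regarded as the traceless symmetric operator on $\Lambda^2V$ with $\langle\eta(e_i\wedge e_j),e_k\wedge e_l\rangle=\eta_{ijkl}$. The \emph{curvature operators} are the symmetric operators satisfying the first Bianchi identity. They form the orthogonal complement of the $4$-forms with respect to the trace pairing. We write $R=R_+-R_-$ for the decomposition into positive and negative parts, and $|R|=R_++R_-$.

\begin{defn}[\cite{W}]
The \emph{action operator} of $\omega\in\Lambda^pV$ is the operator $A_\omega$ on $\Lambda^2V$ with $\langle A_\omega\alpha,\beta\rangle=\langle\widehat\alpha\omega,\widehat\beta\omega\rangle$.
\end{defn}

\begin{defn}
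We call $\omega$ \emph{admissible} if $0\le A_\omega+\eta\le2|\omega|^2$ for some $4$-form $\eta$.
\end{defn}

By \cite[Lemma 2.2]{PW}, we have $A_\omega\le\min(p,n-p)|\omega|^2$. Hence every form with $\min(p,n-p)\le2$ is admissible. The next lemma is an equivariant version of one direction of Wink's duality criterion.

\begin{lem}\label{duality}
Let $|\omega|=1$, and let $G\subset O(V)$ preserve $\omega$ up to sign. Suppose that
\[
\tr(RA_\omega)\ge-2\tr R_-
\]
for every $G$-invariant curvature operator $R$. Then $\omega$ is admissible.
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the curvature operators, and let $K=\{T\mid 0\le T\le2\}$. If $\omega$ is not admissible, then $\pi(A_\omega)$ lies outside the compact convex set $\pi(K)$. Both are $G$-invariant, and hence so is the point $T_0\in\pi(K)$ nearest to $\pi(A_\omega)$. The invariant curvature operator $R=T_0-\pi(A_\omega)$ then satisfies
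\[
\tr(RA_\omega)<\min_{T\in K}\tr(RT)=-2\tr R_-.\qedhere
\]
\end{proof}

\begin{lem}\label{closure}
\begin{enumerate}
\item If $\omega$ is admissible, then so is $*\omega$.
\item If $\omega_1,\omega_2$ are admissible and lie in orthogonal $\mathfrak{so}(V)$-submodules of $\Lambda^pV$, then $\omega_1+\omega_2$ is admissible.
\item Let $V\subset V'$, and let $\omega$, $\Omega$ be unit forms on $V$, $V'$ respectively. If $\Omega$ is admissible and the compression of $A_\Omega$ to $\Lambda^2V$ is $A_\omega$, then $\omega$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $A_{*\omega}=A_\omega$. In (2), both $A_\omega$ and $|\omega|^2$ are additive. For (3), note that the compression of a $4$-form on $V'$ is its restriction to $V$.
\end{proof}

\section{Wedge products and contractions}

Let $\eps(v)$ denote exterior multiplication by $v\in V$, and let $\iota(v)$ be its adjoint. Writing $\{\,,\}$ for the anticommutator, we have $\{\iota(v),\eps(w)\}=\langle v,w\rangle$. Let $L_\alpha$ be exterior multiplication by $\alpha\in\Lambda^2V$. For a matrix $x$, put
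\[
x^\circ=\widehat x-\tfrac12\tr x.
\]
The anticommutation relations give
\begin{gather}
\sum_i\eps(xe_i)\iota(ye_i)=\widehat{xy^T},\qquad
\sum_i\eps(xe_i)\eps(ye_i)=L_{xy^T-yx^T},\label{sums}\\
[\widehat x,\iota(v)]=-\iota(x^Tv),\qquad
[L_\alpha^*,\eps(v)]=-\iota(\alpha v),\qquad
[L_\alpha^*,L_\beta]=-(\beta\alpha^T)^\circ.\label{comms}
\end{gather}

\begin{defn}
For an operator $B$ on $\Lambda^2V$, not necessarily symmetric, let
\[
\mathcal Y(B)=\sum_a\{L_{B\xi_a},L_{\xi_a}^*\},
\]
where $(\xi_a)$ is any orthonormal basis of $\Lambda^2V$. For $\omega\in\Lambda^pV$, let $Y_\omega$ be the nonnegative operator on $\Lambda^2V$ with
\[
\langle Y_\omega\alpha,\beta\rangle=\langle L_\alpha\omega,L_\beta\omega\rangle+\langle L_\alpha^*\omega,L_\beta^*\omega\rangle.
\]
\end{defn}

Thus $\langle\mathcal Y(B)\omega,\omega\rangle=\tr(BY_\omega)$. By \eqref{comms},
\begin{equation}\label{ordered}
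\mathcal Y(B)=2\sum_aL_{B\xi_a}L_{\xi_a}^*-\Big(\sum_a(B\xi_a)\xi_a^T\Big)^\circ.
\end{equation}

\begin{lem}\label{square}
For every matrix $x$,
\[
\mathcal Y(\Lambda^2x)=(x^\circ)^2-\tfrac14(\tr x)^2+\tr\Lambda^2x.
\]
\end{lem}

\begin{proof}
We use \eqref{ordered} with the basis $e_i\wedge e_j$. The first term is
\[
\sum_{i,j}\eps(xe_i)\eps(xe_j)\iota(e_j)\iota(e_i)=\widehat x^{\,2}-\widehat{x^2}.
\]
Since $\sum_a\xi_ax^T\xi_a^T=\tr x-x$, the matrix in the second term is $(\tr x)x-x^2$. Its trace is $2\tr\Lambda^2x$. Hence $\mathcal Y(\Lambda^2x)=\widehat x^{\,2}-(\tr x)\widehat x+\tr\Lambda^2x$, which is the stated formula.
\end{proof}

From now on, given a curvature operator $R$, we take $(\xi_a)$ to be an orthonormal eigenbasis of $R$, with eigenvalues $\lambda_a$. We abbreviate $L_a=L_{\xi_a}$ and $x_{ab}=\xi_a\xi_b^T$. Note that $\tr x_{ab}=2\delta_{ab}$ and $(x_{ab}^\circ)^*=x_{ba}^\circ$.

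\begin{prop}\label{bianchi}
For a curvature operator $R$ and a unit form $\omega$,
\[
\tr(RA_\omega)=\tr R-\tr(RY_\omega),\qquad
\mathcal Y(R^2)=\sum_{a,b}\lambda_a\lambda_b(x_{ab}^\circ)^2.
\]
\end{prop}

\begin{proof}
The entries of $R$ are $R_{ijkl}=\sum_a\lambda_a(\xi_a)_{ij}(\xi_a)_{kl}$. For a skew matrix $\xi$, the entries of $\Lambda^2\xi$ are $\xi_{ik}\xi_{jl}-\xi_{il}\xi_{jk}$. The Bianchi identity $R_{ijkl}=R_{ikjl}-R_{iljk}$ therefore says that
\[
R=\sum_a\lambda_a\Lambda^2\xi_a .
\]
Lemma \ref{square} now gives $\mathcal Y(R)=\sum_a\lambda_a\widehat\xi_a^{\,2}+\tr R$. As $\widehat\xi_a$ is skew, this is the first formula.

Squaring, we get $R^2=\sum_{a,b}\lambda_a\lambda_b\Lambda^2x_{ab}$. Apply Lemma \ref{square} again. The scalar terms add up to $-\sum_a\lambda_a^2+\tr R^2=0$, and the second formula follows.
\end{proof}

The first formula is a way of writing the classical Weitzenb\"ock term. Taking $R$ to be the identity and using Lemma \ref{square} with $x=1$, we recover $\tr A_\omega=p(n-p)|\omega|^2$. We also see that, for a unit form,
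\begin{equation}\label{reform}
\tr(RA_\omega)+2\tr R_-=\tr|R|-\tr(RY_\omega).
\end{equation}

\section{The absolute value of a curvature operator}

The Ricci contraction of $|R|$ is the nonnegative symmetric matrix
\[
\Ric_{|R|}=\sum_a|\lambda_a|\,\xi_a\xi_a^T .
\]
It satisfies $\tr(d^\wedge|R|)=\tr(d\Ric_{|R|})$ for symmetric $d$. In particular, its trace is $2\tr|R|$. We can now state the main inequality.

\begin{thm}\label{main}
Let $R$ be a curvature operator, and put $r=\Ric_{|R|}$. For every unit form $\omega$ and every symmetric matrix $d$,
\[
\Big|\tr\big(d^\wedge|R|\,Y_\omega\big)-\tfrac12\tr(dr)\Big|\le\tfrac12\|d\|\,\|r\|.
\]
\end{thm}

\begin{proof}
Write $s_a=|\lambda_a|$ and $\phi(d)=\sum_as_a\xi_ad\xi_a^T$. The matrix $\phi(d)$ is symmetric, with trace $\tr(dr)$. Define operators on $\Lambda V$ by
\[
\tau_i=\sum_as_a\,\eps(\xi_ae_i)L_a^*,\qquad\sigma_i=\tau_i+\tfrac12\iota(re_i).
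\]
From \eqref{sums} and \eqref{comms} we get
\begin{equation}\label{mixed}
\begin{aligned}
\sum_i\eps(de_i)\tau_i&=-\sum_as_aL_{d^\wedge\xi_a}L_a^*,\\
\sum_i\tau_i\,\eps(de_i)&=\sum_as_aL_{d^\wedge\xi_a}L_a^*-\widehat{\phi(d)}.
\end{aligned}
\end{equation}

\subsection*{Step 1}
We show that
\begin{equation}\label{anti}
\sum_i\{\sigma_i,\sigma_i^*\}=\mathcal Y(R^2)-\sum_{a,b}s_as_b\,x_{ba}^\circ x_{ab}^\circ+\tfrac14\|r\|^2.
\end{equation}
Since $L_a$ commutes with each $\eps(v)$, and $L_b^*$ with each $\iota(v)$, we have
\begin{align*}
\tau_i^*\tau_i&=\sum_{a,b}s_as_b\big(\langle\xi_ae_i,\xi_be_i\rangle L_aL_b^*-\eps(\xi_be_i)L_aL_b^*\,\iota(\xi_ae_i)\big),\\
\tau_i\tau_i^*&=\sum_{a,b}s_as_b\,\eps(\xi_be_i)L_b^*L_a\,\iota(\xi_ae_i).
\end{align*}
Add these and sum over $i$. As $[L_b^*,L_a]=-x_{ab}^\circ$, the result is
\[
\sum_i\{\tau_i,\tau_i^*\}=2\sum_as_a^2L_aL_a^*-\sum_{a,b}s_as_b\sum_i\eps(\xi_be_i)\,x_{ab}^\circ\,\iota(\xi_ae_i).
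\]
Moving $x_{ab}^\circ$ to the right, we find that the inner sum is
\[
(x_{ba}^\circ+\delta_{ab})\,x_{ab}^\circ-\widehat{\xi_b\xi_a^T\xi_a\xi_b^T}.
\]
By \eqref{ordered} and $s_a^2=\lambda_a^2$, we have $\sum_as_a^2(2L_aL_a^*-x_{aa}^\circ)=\mathcal Y(R^2)$. Therefore
\[
\sum_i\{\tau_i,\tau_i^*\}=\mathcal Y(R^2)-\sum_{a,b}s_as_b\,x_{ba}^\circ x_{ab}^\circ+\widehat{\phi(r)}.
\]
By \eqref{mixed}, $\sum_i\{\tau_i,\eps(re_i)\}$ equals the self-adjoint operator $-\widehat{\phi(r)}$. Passing from $\tau_i$ to $\sigma_i$ thus adds $-\widehat{\phi(r)}+\frac14\|r\|^2$, and \eqref{anti} follows.

\subsection*{Step 2}
Here we use the Bianchi identity. By Proposition \ref{bianchi},
\[
\langle\mathcal Y(R^2)\omega,\omega\rangle
=\sum_{a,b}\lambda_a\lambda_b\langle x_{ab}^\circ\omega,x_{ba}^\circ\omega\rangle
\le\sum_{a,b}s_as_b\,|x_{ab}^\circ\omega|^2 .
\]
Evaluating \eqref{anti} on $\omega$, we conclude that
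\begin{equation}\label{norm}
\sum_i\big(|\sigma_i\omega|^2+|\sigma_i^*\omega|^2\big)\le\tfrac14\|r\|^2.
\end{equation}

\subsection*{Step 3}
By \eqref{mixed} and \eqref{sums},
\[
\sum_i[\sigma_i,\eps(de_i)]=2\sum_as_aL_{d^\wedge\xi_a}L_a^*-\widehat{\phi(d)}-\widehat{dr}+\tfrac12\tr(dr).
\]
On the other hand, $\sum_as_a(d^\wedge\xi_a)\xi_a^T=dr+\phi(d)$, and this matrix has trace $2\tr(dr)$. Comparison with \eqref{ordered} gives
\[
\sum_i[\sigma_i,\eps(de_i)]=\mathcal Y(d^\wedge|R|)-\tfrac12\tr(dr).
\]
Evaluating on $\omega$, we obtain
\[
\tr\big(d^\wedge|R|\,Y_\omega\big)-\tfrac12\tr(dr)
=\sum_i\big(\langle\eps(de_i)\omega,\sigma_i^*\omega\rangle-\langle\iota(de_i)\omega,\sigma_i\omega\rangle\big).
\]
Finally, $\sum_i(|\eps(de_i)\omega|^2+|\iota(de_i)\omega|^2)=\|d\|^2$. The theorem follows from \eqref{norm} and the Cauchy--Schwarz inequality.
\end{proof}

Let us put
\[
\delta(R)=\tfrac14\big(\sqrt n\,\|\Ric_{|R|}\|-\tr\Ric_{|R|}\big).
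\]
This number is nonnegative, and it vanishes exactly when $\Ric_{|R|}$ is scalar.

\begin{cor}\label{defect}
For every curvature operator $R$ and every unit form $\omega$,
\[
\tr(|R|Y_\omega)\le\tr|R|+\delta(R),\qquad
\tr(RA_\omega)\ge-2\tr R_--\delta(R).
\]
\end{cor}

\begin{proof}
The first inequality is Theorem \ref{main} with $d=1$. The second follows from \eqref{reform}, because $R\le|R|$ and $Y_\omega\ge0$.
\end{proof}

\begin{ex}\label{equality}
Equality holds, with $R_-\ne0$, in every dimension divisible by $4$. Let $m$ be even and $V=\R^m\otimes\R^2$. Put
\[
h=1\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
h'=1\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=hh',\qquad\xi=J/\sqrt m.
\]
Then $\Pi=\frac14(1+\Lambda^2h)(1-\Lambda^2h')$ is an orthogonal projection which kills the unit $2$-form $\xi$. Let
\[
R=\tfrac2m\Pi-\xi\otimes\xi=\tfrac1{2m}(1+\Lambda^2h-\Lambda^2h')-\tfrac12(\Lambda^2\xi+2\xi\otimes\xi).
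\]
Both brackets on the right satisfy the Bianchi identity. We have $R_+=\frac2m\Pi$, $\tr R_-=1$ and $\Ric_{|R|}=1$.

The forms $(e_1\otimes v)\wedge\dots\wedge(e_m\otimes v)$, for $v\in\R^2$, span the irreducible $\mathfrak{sl}_2$-module of highest weight $m$. On this module $\widehat h^2+\widehat{h'}{}^2-\widehat J^2=m(m+2)$, and $L_\xi=L_\xi^*=0$. Since $m$ is even, it contains a unit form $\omega$ with $\widehat{h'}\omega=0$. By Lemma \ref{square},
\[
\tr(RY_\omega)=\tr(R_+Y_\omega)=\tr R_++\frac{m(m+2)-m^2}{2m}=\tr|R|.
\]
Hence $\tr(RA_\omega)=-2$. The case $m=4$ shows that the constant $2$ in (A) is optimal for $(n,p)=(8,4)$. For $(7,3)$, take $m=2$, extend $R$ by zero, and multiply $\omega$ by a unit vector orthogonal to $\R^4$. The optimality of the constant $2$ was first shown in \cite{W}.
\end{ex}

\begin{remk}
The term $\delta(R)$ cannot be removed from the first inequality of Corollary \ref{defect}. Let $k$ be even, and let $\alpha$, $\beta$ be the K\"ahler forms of the two summands of $\R^2\oplus\R^{2k}$. The curvature operator
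\[
R(\zeta)=2\langle\beta,\zeta\rangle\alpha+2\langle\alpha,\zeta\rangle\beta+\alpha\zeta\beta^T+\beta\zeta\alpha^T
\]
has eigenvalues $\pm2\sqrt k$ on the span of $\alpha$ and $\beta$, and $\tr|R|=4k+4\sqrt k$. If $\omega$ is the unit multiple of $\beta^{k/2}$, then $\langle Y_\omega\beta,\beta\rangle=(k/2+1)|\beta|^2$, so that $\tr(|R|Y_\omega)>k^{3/2}$. This does not contradict (A), which by \eqref{reform} concerns only $\tr(RY_\omega)$.
\end{remk}

\section{Forms with symmetries}

We now apply Theorem \ref{main} to an extremal curvature operator.

\begin{thm}\label{symmetric}
Let $V=V_1\oplus\dots\oplus V_l$ be an orthogonal decomposition, and let $\omega\in\Lambda^{p_1}V_1\otimes\dots\otimes\Lambda^{p_l}V_l$. Suppose that the group
\[
G=\{g\in O(V_1)\times\dots\times O(V_l)\mid g\omega=\pm\omega\}
\]
acts irreducibly on each $V_j$. Then (A) holds for $\omega$.
\end{thm}

\begin{proof}
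We may assume that $n\ge2$ and $|\omega|=1$. Write $Y=Y_\omega$. Let $\kappa$ be the maximum of $\tr(RY)/\tr|R|$ over the nonzero $G$-invariant curvature operators, and let $R$ attain it. By Lemma \ref{duality} and \eqref{reform}, it is enough to show that $\kappa\le1$. So we may assume that $\kappa>0$. Put $r=\Ric_{|R|}$ and $H=r^\wedge$. Then $r$ is nonzero and $G$-invariant, and $\tr(H|R|)=\|r\|^2$.

For real $t$, let $g_t=\Lambda^2(1+tr)$. Then $R_t=g_tRg_t$ is an invariant curvature operator. It is the difference of the nonnegative operators $g_tR_\pm g_t$, so $\tr|R_t|\le\tr(g_t|R|g_t)$. It follows that the polynomial
\[
\kappa\tr(g_t|R|g_t)-\tr(g_tRg_tY)
\]
is nonnegative. It vanishes at $t=0$, and hence so does its derivative. This gives
\begin{equation}\label{stationary}
\tr(HRY)=\kappa\|r\|^2.
\end{equation}

Next we show that $YH\ge0$. The group $G$ contains the map which is $-1$ on one $V_j$ and $1$ on the others, so $r$ preserves each $V_j$. Being symmetric and invariant, $r$ is scalar on each $V_j$. Therefore $\widehat r\omega=c\,\omega$ for some real $c$. If $H\alpha=\mu\alpha$, then $L_\alpha\omega$ and $L_\alpha^*\omega$ lie in the eigenspaces of $\widehat r$ with eigenvalues $c+\mu$ and $c-\mu$. Consequently $\langle Y\alpha,\beta\rangle=0$ whenever $\alpha,\beta$ lie in different eigenspaces of $H$. Thus $Y$ and $H$ are commuting nonnegative operators, and $YH\ge0$.

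In particular $\tr(HR_-Y)=\tr(R_-YH)\ge0$. Using \eqref{stationary}, and Theorem \ref{main} with $d=r$, we get
\[
\kappa\|r\|^2=\tr(H|R|Y)-2\tr(HR_-Y)\le\|r\|^2.\qedhere
\]
\end{proof}

\begin{ex}
With $l=1$, the theorem applies to every form whose stabilizer acts irreducibly on $V$. This includes all parallel forms on manifolds with irreducible holonomy, all invariant forms on isotropy irreducible homogeneous spaces, and all bi-invariant forms on compact simple Lie groups.
\end{ex}

\section{Dimensions seven and eight}

Theorem \ref{symmetric} does not apply directly to a general $3$-form on $\R^7$. We add one dimension, where the required symmetries are always present. For the facts about triality used below, see \cite{H}. The diagonalization of self-dual $4$-forms through spinors was used in \cite{DHM}.

\begin{lem}\label{triality}
The stabilizer in $SO(8)$ of any self-dual or anti-self-dual $4$-form on $V=\R^8$ acts irreducibly on $V$.
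\end{lem}

\begin{proof}
Each of $\Lambda^4_\pm V$ is isomorphic, as a $\Spin(V)$-module, to the space of traceless symmetric endomorphisms of one of the real half-spin representations $\Sigma\cong\R^8$. By triality there is an isomorphism $\Spin(V)\cong\Spin(\Sigma)$ under which $\Sigma$ becomes the vector representation and $V$ a half-spin representation. Thus the action on $V$ is the restriction of an irreducible representation of the even Clifford algebra $Cl^0(\Sigma)$.

Let $f_1,\dots,f_8$ be an orthonormal eigenbasis for the endomorphism of $\Sigma$ corresponding to the given form. The elements $f_if_j\in\Spin(\Sigma)$ act diagonally on $\Sigma$, so they fix the form. They generate $Cl^0(\Sigma)$ as an algebra, so the group they generate acts irreducibly on $V$.
\end{proof}

\begin{thm}\label{seven}
Conjecture (A) holds for all forms in dimension $n\le7$, and for all $4$-forms in dimension $8$.
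\end{thm}

\begin{proof}
By Lemma \ref{triality} and Theorem \ref{symmetric}, the self-dual and the anti-self-dual $4$-forms on $\R^8$ are admissible. By Lemma \ref{closure}(2), so is every $4$-form on $\R^8$.

Now let $\omega$ be a unit $3$-form on $\R^7$, and consider the $4$-form $\Omega=e_8\wedge\omega$ on $\R^8$. For $\alpha\in\Lambda^2\R^7$ we have $\widehat\alpha\Omega=e_8\wedge\widehat\alpha\omega$. Hence $A_\Omega$ compresses to $A_\omega$, and $\omega$ is admissible by Lemma \ref{closure}(3). The $4$-forms on $\R^7$ are then admissible by Lemma \ref{closure}(1), and the remaining degrees satisfy $\min(p,7-p)\le2$. Finally, a form in lower dimension may be regarded as a form on $\R^7$, and Lemma \ref{closure}(3) applies once more.
\end{proof}

For $n=6$ this recovers the result of \cite{W}.

\section{Betti numbers}

Let $M$ be a closed Riemannian manifold with curvature operator $R$. For a harmonic $p$-form $\omega$, the Bochner formula reads
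\begin{equation}\label{bochner}
\int_M\big(|\nabla\omega|^2+\tr(RA_\omega)\big)=0;
\end{equation}
see \cite{PW,W}. All our estimates are pointwise, so $M$ need not be orientable.

\begin{thm}
Let $M$ be a closed Riemannian manifold.
\begin{enumerate}
\item If $\dim M=7$ and the curvature operator is $6$-positive, then $b_3(M)=b_4(M)=0$.
\item If $\dim M=8$ and the curvature operator is $8$-positive, then $b_4(M)=0$.
\end{enumerate}
If ``positive'' is weakened to ``nonnegative'', then the harmonic forms of these degrees are parallel.
\end{thm}

\begin{proof}
Put $k=p(n-p)/2$, which is $6$ in the first case and $8$ in the second. At each point, Theorem \ref{seven} provides an operator $T=A_\omega+\eta$ with $0\le T\le2|\omega|^2$ and $\tr T=2k|\omega|^2$. Computing the trace in an eigenbasis of $R$, we find
\[
\tr(RA_\omega)=\tr(RT)\ge2(\lambda_1+\dots+\lambda_k)|\omega|^2 .
\]
Both assertions now follow from \eqref{bochner}.
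\end{proof}

In general dimensions we have the following criterion.

\begin{thm}\label{criterion}
Let $M$ be a closed Riemannian $n$-manifold, and let $0<p<n$. Suppose that at each point there is a real number $t$ with
\[
p(n-p)\,t>2\tr(R-t)_-+\delta(R-t).
\]
Then $b_p(M)=0$.
\end{thm}

\begin{proof}
For a unit $p$-form, $\tr(RA_\omega)=p(n-p)t+\tr((R-t)A_\omega)$. This is positive by Corollary \ref{defect}, and \eqref{bochner} applies.
\end{proof}

An operator $R$ is $k$-positive if and only if $kt>\tr(R-t)_-$ for some $t$. Conjecture (B) therefore asserts that the term $\delta(R-t)$ can be dropped from Theorem \ref{criterion}.

\end{document}
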